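\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[Generic twisted zeta functions at zero]{A short proof of the generic order of vanishing of twisted Ruelle zeta functions at zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

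\begin{abstract}
Consider a closed orientable surface of genus $G$ with Anosov geodesic flow, and an irreducible representation $\rho$ of the fundamental group of its unit tangent bundle. Humbert and Tao proved that, outside a set of representations of complex codimension at least one, the twisted Ruelle zeta function has order $\dim(\rho)(2G-2)$ at zero when $\rho$ comes from the surface, and order $0$ otherwise. We give a short proof of this theorem and of the accompanying statement on resonant states. The representations for which the latter fails turn out to be the zeros of a single holomorphic function. The proof uses no perturbation theory of resonances, and no microlocal estimate beyond the meromorphic continuation for one fixed bundle.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Twisted Ruelle zeta function}
Throughout, $(\Sigma,g)$ is a closed connected orientable surface of genus $G\geq2$ whose geodesic flow $\varphi_t$ on the unit tangent bundle $M=S\Sigma$ is Anosov. Fix $r\geq1$. To a representation $\rho:\pi_1(M)\to\GL_r(\CC)$ one attaches the \emph{twisted Ruelle zeta function}
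\begin{equation}\label{eq:zeta}
\zeta_{g,\rho}(s)=\prod_{\gamma\in\mathcal P}\det\big(\id-\rho([\gamma])e^{-s\ell(\gamma)}\big),\qquad \mathrm{Re}(s)\gg1,
\end{equation}
where $\gamma$ runs over the primitive periodic orbits and $\ell(\gamma)$ is the period. It continues meromorphically to $\CC$, and $m(g,\rho)$ denotes its order at $s=0$.

Let $\cV=\mathrm{Hom}_{\mathrm{irr}}(\pi_1(M),\GL_r(\CC))$ be the set of irreducible representations. It is a complex manifold, see Proposition~\ref{prop:V}. For $\rho\in\cV$, put
\[
h(\rho)=\begin{cases} r(2G-2)&\text{if $\rho$ factors through $\pi_1(\Sigma)$,}\\ 0&\text{otherwise.}\end{cases}
\]
Our purpose is to give a short proof of the following result of Humbert and Tao \cite[Theorem 1]{HT}.

\begin{thm}\label{thm:main}
There is an open set $\mathcal U_g\subset\cV$, with complement of complex codimension at least one, such that $m(g,\rho)=h(\rho)$ for all $\rho\in\mathcal U_g$.
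\end{thm}

For hyperbolic metrics and representations of $\pi_1(\Sigma)$, the order was found with the Selberg trace formula, by Fried \cite{Fri} for unitary $\rho$ and by Frahm and Spilioti \cite{FS} for all $\rho$. In variable curvature, Dyatlov and Zworski \cite{DZ17} treated the trivial representation. Unitary twists were then handled by Dang, Guillarmou, Rivi\`ere and Shen \cite{DGRS} in the acyclic case, and by Ceki\'c and Paternain \cite{CP}. Theorem~\ref{thm:main} allows both variable curvature and non-unitary twists, and the proof in \cite{HT} is the only earlier one that we know. None of these computations of the order is assumed below.

\subsection{Twisted Pollicott--Ruelle resonances}
Let $X$ generate $\varphi_t$, and let $\cL$ be the Lie derivative along $X$ on forms with values in the flat bundle of $\rho$. We write $\Res_0^k(\rho)$ for the space of generalized resonant states of $\cL$ at zero among $k$-forms killed by $\iota_X$, see \eqref{eq:res}. As recalled in \S\ref{sec:res},
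\begin{equation}\label{eq:order}
m(g,\rho)=\dim\Res^1_0(\rho)-\dim\Res^0_0(\rho)-\dim\Res^2_0(\rho).
\end{equation}
Theorem~\ref{thm:main} therefore follows from the next statement, with $\mathcal U_g=\{\Phi_g\neq0\}$. This is \cite[Theorem 2]{HT} with a more precise description of the exceptional set.

\begin{thm}\label{thm:res}
There is a holomorphic function $\Phi_g:\cV\to\CC$, not identically zero on any connected component, such that $\Phi_g(\rho)\neq0$ if and only if
\begin{equation}\label{eq:good}
\Res_0^0(\rho)=0,\qquad\Res_0^2(\rho)=0,\qquad\dim\Res_0^1(\rho)=h(\rho).
\end{equation}
When \eqref{eq:good} holds, $\cL$ vanishes on $\Res_0^1(\rho)$, so there is no Jordan block at zero.
\end{thm}

\subsection{Structure of the paper}
We keep the plan of \cite{HT}: check \eqref{eq:good} at a unitary representation, then spread it by analyticity over a connected family. Each of the three main steps is done differently.

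\begin{itemize}
\item \emph{Connectedness} (\S\ref{sec:rep}). In \cite{HT}, a connected open part of each piece of $\cV$ is built, and its complement is estimated, from the study of commutator varieties in \cite{RBC}. We show directly that the whole piece is connected, by a crude count of points over finite fields. This method is due to Liebeck and Shalev \cite{LS}; see \cite{HRV} for counts with a central twist.

\item \emph{Analyticity} (\S\ref{sec:hol}). In \cite{HT}, nearby flat bundles are identified, spectral projectors are perturbed on anisotropic spaces, and the local conclusions are continued along paths. None of this is needed. The dynamical determinants are entire in $s$ for each $\rho$, and visibly holomorphic in $(s,\rho)$ for large $\mathrm{Re}(s)$. By a classical lemma of Hartogs they are holomorphic on $\CC\times\cV$, and $\Phi_g$ is a product of two of their Taylor coefficients. This is the main simplification. For a use of Hartogs extension with determinants of interval maps, see \cite{BC}.

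\item \emph{Unitary representations} (\S\ref{sec:zero}). The comparison with cohomology and the integration by parts are those of \cite[\S3]{DZ17}, which reappear with twists in \cite{DGRS,CP,HT}. In \cite{HT} they are combined with the semiclassical regularity result \cite[Lemma 2.3]{DZ17}. We use instead the spectral theorem and Guillarmou's idea \cite{Gui} of comparing the forward and backward resolvents; see also \cite{GL,Lef}.
\end{itemize}

Theorem~\ref{thm:res} is proved in \S\ref{sec:proof}. Apart from textbook facts, we rely on Frobenius' character formula, the Lang--Weil estimate, and the continuation theorem for a fixed bundle (Proposition~\ref{prop:known}), which is already needed to define $m(g,\rho)$.

\section{Preliminaries}

\subsection{Representations of the fundamental group}\label{sec:rep}
The group $\pi_1(M)$ has generators $a_1,b_1,\dots,a_G,b_G$ and a central generator $c$, the class of a fiber, subject to
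\[
[a_1,b_1]\cdots[a_G,b_G]=c^{2G-2},\qquad\text{where }[a,b]=aba^{-1}b^{-1}.
\]
The quotient by $\langle c\rangle$ is $\pi_1(\Sigma)$. If $\rho\in\cV$, then $\rho(c)=\lambda\,\id$ by Schur's lemma, and taking determinants gives $\lambda^{r(2G-2)}=1$. Thus $\cV$ is the disjoint union of the finitely many open and closed sets
\[
\cV_\lambda=\{\rho\in\cV\mid\rho(c)=\lambda\,\id\},\qquad\lambda^{r(2G-2)}=1,
\]
and $\rho$ factors through $\pi_1(\Sigma)$ exactly when $\lambda=1$. In particular $h$ is constant on each $\cV_\lambda$. Note that $\rho\in\cV$ has no nonzero invariant vector, unless $r=1$ and $\rho$ is trivial.

\subsubsection{Twisted cohomology}
Let $\cE_\rho\to M$ be the flat bundle with holonomy $\rho$. We compose loops so that parallel transport is a homomorphism. The opposite convention amounts to transposing $\rho$, which leaves \eqref{eq:zeta} unchanged. We write $d$ for the differential on $\cE_\rho$-valued forms and $H^k(M,\rho)$ for its cohomology.

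\begin{lem}\label{lem:coho}
If $\rho\in\cV$ is nontrivial, then $\dim H^1(M,\rho)=h(\rho)$.
\end{lem}

\begin{proof}
The space $H^1(M,\rho)$ consists of the maps $f:\pi_1(M)\to\CC^r$ satisfying $f(\gamma\gamma')=f(\gamma)+\rho(\gamma)f(\gamma')$, modulo the coboundaries $\gamma\mapsto(\rho(\gamma)-\id)v$. Expanding $f(c\gamma)=f(\gamma c)$ gives
\[
(\lambda-1)f(\gamma)=(\rho(\gamma)-\id)f(c).
\]
If $\lambda\neq1$, then $f$ is a coboundary. If $\lambda=1$, then $f(c)$ is invariant, hence zero, so $f$ descends to $\pi_1(\Sigma)$ and $H^1(M,\rho)=H^1(\Sigma,\rho)$. Neither $\rho$ nor its dual has a nonzero invariant vector. So $H^0(\Sigma,\rho)=0$ and, by Poincar\'e duality, $H^2(\Sigma,\rho)=0$. The Euler characteristic then gives $\dim H^1(\Sigma,\rho)=-r\chi(\Sigma)=r(2G-2)$.
\end{proof}

\subsubsection{The representation variety}

\begin{prop}\label{prop:V}
Each $\cV_\lambda$ is a connected complex manifold of dimension $D=(2G-1)r^2+1$, and it contains a nontrivial unitary representation.
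\end{prop}

\begin{proof}
Put $\omega=\lambda^{2G-2}$, so that $\omega^r=1$, and define
\[
\mu:\GL_r^{2G}\to\SL_r,\qquad\mu(A_1,B_1,\dots,A_G,B_G)=[A_1,B_1]\cdots[A_G,B_G].
\]
Then $\cV_\lambda$ is the Zariski open set of irreducible tuples in $Y=\mu^{-1}(\omega\,\id)$.

\smallskip\noindent\emph{A unitary point.}
Let $\epsilon=e^{2\pi i/r}$ and write $\omega=\epsilon^k$. On the standard basis $(e_j)_{j\in\ZZ/r\ZZ}$, define $Se_j=e_{j+1}$ and $Te_j=\epsilon^je_j$. Then $[T^k,S]=\omega\,\id$, and $S,T$ have no common invariant subspace other than $0$ and $\CC^r$. So $(T^k,S,-T,\id,\dots,\id)$ is a nontrivial unitary point of $\cV_\lambda$.

\smallskip\noindent\emph{Smoothness} (as in \cite{Gol}).
It is enough to show that $\mu$ is a submersion at each irreducible tuple. Let $Z\in\mathfrak{sl}_r$ satisfy $\tr(Z\dot\mu\mu^{-1})=0$ for all first order variations of the tuple. We must show that $Z=0$.

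Suppose that $Z$ commutes with $A_j,B_j$ for all $j<i$. Write $A=A_i$, $B=B_i$, $C=[A,B]$ and $B'=ABA^{-1}$. If only $A$ and $B$ vary, then $\tr(Z\dot\mu\mu^{-1})=\tr(Z\dot CC^{-1})$. The two variations $\dot A=\xi A$ and $\dot B=B\xi$, with $\xi$ any matrix, give respectively
\[
\dot CC^{-1}=\xi-B'\xi B'^{-1},\qquad\dot CC^{-1}=B'(A\xi A^{-1}-\xi)B'^{-1}.
\]
The first shows that $Z$ commutes with $B'$. The second then shows that it commutes with $A$, hence with $B$. By induction, $Z$ commutes with the whole tuple. It is therefore scalar and traceless, so $Z=0$. Thus $\cV_\lambda$ is smooth of pure dimension $2Gr^2-(r^2-1)=D$.

\smallskip\noindent\emph{Connectedness.}
An irreducible complex variety is connected. So if $\cV_\lambda$ were disconnected, $Y$ would have two distinct irreducible components of dimension $D$. Choose a number field containing $\omega$ over which both are defined. Modulo all but finitely many primes, they remain geometrically irreducible of dimension $D$ and meet in smaller dimension. By the Lang--Weil estimate (\cite{LW}, \cite[\S7.7]{Poo}), each of them has $q^D+O(q^{D-1/2})$ points over the residue field $\FF_q$, and their intersection has $O(q^{D-1})$. The constants do not depend on the prime. Hence
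\begin{equation}\label{eq:lower}
|Y(\FF_q)|\geq2q^D-O(q^{D-1/2})
\end{equation}
for arbitrarily large $q$.

Now let $\Gamma=\GL_r(\FF_q)$. Frobenius' formula (see \cite[\S2.3]{HRV}) counts the solutions of the commutator equation by a sum over the irreducible characters of $\Gamma$:
\[
|Y(\FF_q)|=|\Gamma|^{2G-1}\sum_\chi\frac{\chi(\omega\,\id)}{\chi(1)^{2G-1}}\leq q^{D-1}\sum_\chi\chi(1)^{-2}.
\]
The inequality uses $|\Gamma|\leq q^{r^2}$, $|\chi(\omega\,\id)|\leq\chi(1)$ and $G\geq2$. The characters that factor through the determinant contribute $q-1$ to the last sum, and for $r=1$ there are no others.

Let $r\geq2$, and take an irreducible representation of $\Gamma$ that is nontrivial on $\SL_r(\FF_q)$. It is nontrivial on the abelian subgroup
\[
N=\left\{\begin{pmatrix}1&v\\0&\id_{r-1}\end{pmatrix}\right\}\cong\FF_q^{r-1},
\]
because the conjugates of $N$ generate $\SL_r(\FF_q)$. Its restriction to $N$ thus contains a nontrivial character of $N$. Conjugation by $\GL_{r-1}(\FF_q)$ permutes these characters transitively, so all of them occur and $\chi(1)\geq q^{r-1}-1$.

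A conjugacy class of $\Gamma$ is determined by its invariant factors, which are monic polynomials of total degree $r$. So $\Gamma$ has $O(q^r)$ irreducible characters, and
\[
\sum_\chi\chi(1)^{-2}\leq q-1+O(q^r)(q^{r-1}-1)^{-2}=q+O(1).
\]
In all cases $|Y(\FF_q)|\leq q^D+O(q^{D-1})$, which contradicts \eqref{eq:lower}.
\end{proof}

\subsection{Twisted Pollicott--Ruelle resonances}\label{sec:res}
Let $TM=\RR X\oplus E_u\oplus E_s$ be the Anosov splitting. Let $\alpha$ be the contact form, so that $\alpha(X)=1$ and $\iota_Xd\alpha=0$. We orient $M$ by the invariant volume form $\alpha\wedge d\alpha$. The operator $\cL=\iota_Xd+d\iota_X$ on $\cE_\rho$-valued forms commutes with $d$, with $\iota_X$ and with multiplication by $\alpha$.

Write $\cD'_+$, respectively $\cD'_-$, for the $\cE_\rho$-valued currents whose wavefront set lies in the annihilator of $\RR X\oplus E_u$, respectively of $\RR X\oplus E_s$. The two annihilators meet only in the zero section, so
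\begin{equation}\label{eq:smooth}
\cD'_+\cap\cD'_-=C^\infty.
\end{equation}
For $k=0,1,2$, the \emph{generalized resonant states at zero} form the space
\begin{equation}\label{eq:res}
\Res_0^k(\rho)=\{u\in\cD'_+\text{ of degree }k\mid\iota_Xu=0,\ \cL^nu=0\text{ for some }n\}.
\end{equation}
With $P_\gamma$ the linearized Poincar\'e map of $\gamma$, the \emph{dynamical determinants} are
\begin{equation}\label{eq:det}
\zeta_k(s,\rho)=\exp\bigg(-\sum_{\gamma\in\mathcal P}\sum_{j\geq1}\frac{\tr\big(\rho([\gamma])^j\big)}{j}\,\frac{\tr\Lambda^kP_\gamma^j}{|\det(\id-P_\gamma^j)|}\,e^{-sj\ell(\gamma)}\bigg),\quad\mathrm{Re}(s)\gg1.
\end{equation}
On sections of $\cE_\rho$, the forward and backward resolvents are
\[
R_\pm(s)=(s\pm\cL)^{-1}=\int_0^\infty e^{-st}e^{\mp t\cL}\,dt,\qquad\mathrm{Re}(s)\gg1.
\]
The following facts hold for any Anosov flow lifted to a vector bundle. See \cite{DZ16}, \cite[Theorems 1, 2 and 4]{DG}, and the summary in \cite[\S2.3]{DZ17}.

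\begin{prop}\label{prop:known}
Fix a representation $\rho$.
\begin{enumerate}
\item Each $\zeta_k(\cdot,\rho)$ extends to an entire function. Its order of vanishing at $0$ is $\dim\Res_0^k(\rho)$, which is finite.
\item The resolvents $R_\pm(s):C^\infty\to\cD'$ extend meromorphically to $\CC$, and their Laurent coefficients at $0$ map $C^\infty$ into $\cD'_\pm$. The residue of $R_+$ at $0$ has range $\Res_0^0(\rho)$, and $R_+$ is holomorphic at $0$ if this space is zero.
\end{enumerate}
\end{prop}

The lines $E_u$ and $E_s$ lie in $\ker\alpha$ and are nowhere tangent to the fibers of $M\to\Sigma$ \cite{Kli}, so they are orientable. Hence $P_\gamma$ has positive eigenvalues. Since $\det P_\gamma=1$, we get $\zeta_2=\zeta_0$ and $|\det(\id-P_\gamma^j)|=\tr P_\gamma^j-2$. Taking logarithms in \eqref{eq:zeta} now gives $\zeta_{g,\rho}=\zeta_1/(\zeta_0\zeta_2)$. This proves \eqref{eq:order}, and we also see that
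\begin{equation}\label{eq:02}
\dim\Res^2_0(\rho)=\dim\Res^0_0(\rho).
\end{equation}

\section{Dependence on the representation}\label{sec:hol}

The proof below is Hartogs' argument, see \cite[\S2.2]{Hor}. It is short enough to be given in full.

\begin{prop}\label{prop:hol}
The functions $\zeta_k$ are holomorphic on $\CC\times\cV$.
\end{prop}

\begin{proof}
Take a relatively compact coordinate ball $B(0,3\delta)$ around a given point of $\cV$. The class $[\gamma]$ is conjugate to a word of length $O(\ell(\gamma))$ in the generators. Hence $|\tr(\rho([\gamma])^j)|\leq re^{Cj\ell(\gamma)}$ on this ball, for some constant $C$. The quotients involving $P_\gamma$ in \eqref{eq:det} are bounded, and the number of periodic orbits grows at most exponentially with the period. So for large $s_0$ the series in \eqref{eq:det} converges uniformly on $\{|s-s_0|<1\}\times B(0,3\delta)$. On this set $\zeta_k$ is holomorphic and bounded, say by $K$. Expand
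\begin{equation}\label{eq:taylor}
K^{-1}\zeta_k(s,\rho)=\sum_{n\geq0}c_n(\rho)(s-s_0)^n.
\end{equation}
The coefficients $c_n$ are holomorphic on $B(0,3\delta)$, and $|c_n|\leq1$ by Cauchy's inequality. For $n\geq1$, the function $v_n=\frac1n\log|c_n|$ is therefore nonpositive and satisfies the sub-mean value inequality. Moreover $v_n(\rho)\to-\infty$ for each $\rho$, because $\zeta_k(\cdot,\rho)$ is entire.

If $\rho\in B(0,\delta)$, then $B(0,\delta)\subset B(\rho,2\delta)\subset B(0,3\delta)$, and so
\[
v_n(\rho)\leq\frac1{|B(0,2\delta)|}\int_{B(\rho,2\delta)}v_n\leq\frac1{|B(0,2\delta)|}\int_{B(0,\delta)}v_n.
\]
The right-hand side does not depend on $\rho$, and it tends to $-\infty$ by Fatou's lemma. Thus $|c_n|^{1/n}\to0$ uniformly on $B(0,\delta)$, and \eqref{eq:taylor} converges locally uniformly on $\CC\times B(0,\delta)$.
\end{proof}

\section{Resonant states at zero}\label{sec:zero}

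We first describe the resonant $1$-forms when there is no resonant state of degree zero. Recall that currents and smooth forms have the same de Rham cohomology.

\begin{lem}\label{lem:forms}
Suppose that $\Res_0^0(\rho)=0$. Then
\begin{equation}\label{eq:du}
du=\alpha\wedge\cL u\qquad\text{for all }u\in\Res_0^1(\rho),
\end{equation}
and $u\mapsto[u]$ is an isomorphism from $\Res_0^1(\rho)\cap\ker\cL$ onto $H^1(M,\rho)$. Its inverse sends the class of a smooth closed form $w$ to $w-dR_+(0)\iota_Xw$.
\end{lem}

\begin{proof}
The current $du-\alpha\wedge\cL u$ lies in $\cD'_+$, and it is killed by $\iota_X$ and by a power of $\cL$. It therefore belongs to $\Res_0^2(\rho)$, which is zero by \eqref{eq:02}. This proves \eqref{eq:du}. It follows that $\Res_0^1(\rho)\cap\ker\cL$ is the space of closed $1$-currents in $\cD'_+$ killed by $\iota_X$.

Suppose that such a current is exact, $u=d\psi$. Since $d$ is elliptic on sections, $\psi\in\cD'_+$. Also $\cL\psi=\iota_Xu=0$. So $\psi\in\Res_0^0(\rho)=0$, which proves injectivity.

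If $w$ is smooth and closed, then $\psi=R_+(0)\iota_Xw$ lies in $\cD'_+$ and solves $\cL\psi=\iota_Xw$, by Proposition~\ref{prop:known}. So $w-d\psi$ is closed, lies in $\cD'_+$, is killed by $\iota_X$, and is cohomologous to $w$.
\end{proof}

\begin{prop}\label{prop:unitary}
Let $\rho\in\cV$ be unitary and nontrivial. Then $\Res_0^0(\rho)=0$, and $\cL$ vanishes on $\Res^1_0(\rho)$.
\end{prop}

\begin{proof}
The bundle $\cE_\rho$ carries a parallel Hermitian metric. We shall use twice the following fact:
\begin{equation}\label{eq:rigid}
\text{a smooth $1$-form $v$ with $\iota_Xv=0$ and $\cL v=0$ is zero.}
\end{equation}
Indeed, $|v(\xi)|=|v(d\varphi_t\xi)|$ for all $t$ and all $\xi\in TM$. The right-hand side tends to $0$ as $t\to+\infty$ if $\xi\in E_s$, and as $t\to-\infty$ if $\xi\in E_u$.

\smallskip\noindent\emph{Degree zero.}
The group $e^{t\cL}$ is unitary on $L^2(M;\cE_\rho)$. So for $s>0$ the operators $R_\pm(s)$ are the $L^2$ resolvents of the skew-adjoint operator $\cL$. By the spectral theorem, as $s\downarrow0$ both $sR_+(s)$ and $sR_-(s)$ converge strongly to the orthogonal projector $\Pi$ onto $\ker\cL$. Hence $R_+$ and $R_-$ have at most a simple pole at $0$, with the same residue $\Pi$.

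For smooth $f$, Proposition~\ref{prop:known} and \eqref{eq:smooth} now show that $\Pi f$ is smooth. By \eqref{eq:rigid}, $d\Pi f=0$. As $\rho$ has no nonzero invariant vector, $\Pi f=0$. Thus $\Res_0^0(\rho)=0$, and both resolvents are holomorphic at $0$.

Set $Q=R_+(0)+R_-(0)$. For $s>0$ we have $R_-(s)=R_+(s)^*$ and $R_+(s)+R_-(s)=2s(s^2-\cL^2)^{-1}\geq0$. Letting $s\downarrow0$, we see that $\langle Q\,\cdot,\cdot\rangle$ is a nonnegative Hermitian form on smooth sections, with
\begin{equation}\label{eq:Q}
\langle Qf,f\rangle=2\,\mathrm{Re}\langle R_+(0)f,f\rangle.
\end{equation}

\smallskip\noindent\emph{Degree one.}
The operator $\cL$ is nilpotent on $\Res_0^1(\rho)$. It is therefore enough to take $u\in\Res_0^1(\rho)$ with $\cL^2u=0$ and to show that $v=\cL u$ is zero. By Lemma~\ref{lem:forms} there is a smooth closed form $w$ such that
\[
du=\alpha\wedge v,\qquad v=w-d\psi,\qquad\text{where }\psi=R_+(0)f,\quad f=\iota_Xw.
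\]
In the products below, the $\cE_\rho$-valued coefficients are contracted with the Hermitian metric. Since $d\alpha\wedge\bar w=\bar f\,\alpha\wedge d\alpha$, Stokes' formula gives
\[
\int_M\alpha\wedge d\psi\wedge\bar w=\int_M\psi\,d\alpha\wedge\bar w=\langle R_+(0)f,f\rangle,
\]
and then
\[
0=\int_Mdu\wedge\bar w=\int_M\alpha\wedge w\wedge\bar w-\langle R_+(0)f,f\rangle.
\]
The form $w\wedge\bar w$ is purely imaginary, so $\langle Qf,f\rangle=0$ by \eqref{eq:Q}. The Cauchy--Schwarz inequality gives $Qf=0$, that is,
\[
\psi=R_+(0)f=-R_-(0)f\in\cD'_+\cap\cD'_-.
\]
By \eqref{eq:smooth}, $\psi$ is smooth. Hence $v$ is smooth, and $v=0$ by \eqref{eq:rigid}.
\end{proof}

\section{Proof of Theorem~\ref{thm:res}}\label{sec:proof}

Fix $\lambda$, and let $h$ be the constant value of $h(\rho)$ on $\cV_\lambda$. For $\rho\in\cV_\lambda$, define
\[
\Phi_g(\rho)=\zeta_0(0,\rho)\cdot\partial_s^{h}\zeta_1(0,\rho).
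\]
This function is holomorphic by Proposition~\ref{prop:hol}. If \eqref{eq:good} holds, then $\Phi_g(\rho)\neq0$ by Proposition~\ref{prop:known}.

Conversely, suppose that $\Phi_g(\rho)\neq0$. Proposition~\ref{prop:known} and \eqref{eq:02} give $\Res_0^0(\rho)=0$, $\Res_0^2(\rho)=0$ and $\dim\Res_0^1(\rho)\leq h$. The representation $\rho$ is nontrivial, since a parallel section would belong to $\Res_0^0(\rho)$. By Lemmas~\ref{lem:forms} and~\ref{lem:coho}, the kernel of $\cL$ in $\Res_0^1(\rho)$ has dimension $h$. This kernel is thus the whole of $\Res_0^1(\rho)$, and \eqref{eq:good} holds.

Finally, $\cV_\lambda$ is connected and contains a nontrivial unitary representation $\rho_0$, by Proposition~\ref{prop:V}. Proposition~\ref{prop:unitary} gives $\Res_0^0(\rho_0)=0$ and $\cL=0$ on $\Res_0^1(\rho_0)$. The same two lemmas then give $\dim\Res_0^1(\rho_0)=h$. Hence $\Phi_g(\rho_0)\neq0$, which proves Theorem~\ref{thm:res}.

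The zero set of $\Phi_g$ is a closed analytic subset of $\cV$, either empty or of pure codimension one. On its complement $\mathcal U_g$, we have $m(g,\rho)=h(\rho)$ by \eqref{eq:order} and \eqref{eq:good}. This proves Theorem~\ref{thm:main}.\qed

\end{document}
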